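\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\Qb}{\overline{Q}{}}
\newcommand{\tr}{\mathop{\rm tr}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\LARGE Longitudinal photons and the massive\\[1mm]
quark box in Compton scattering}\\
\vspace{2\baselineskip}
\textbf{Abstract}\\
\vspace{1\baselineskip}
\parbox{0.9\textwidth}{I calculate the quark-loop contribution of order
$\alpha_s$ to the twist-three virtual Compton amplitude, for any quark
mass, photon virtualities and target spin, and without the
Wandzura-Wilczek approximation. The result is given in closed form by
the twist-two gluon distributions and two two-gluon distributions of
twist three.}
\end{center}

%==============================================================
\section{Introduction}

Diehl's survey of exclusive processes \cite{die01} records two gaps in
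the theory of deeply virtual Compton scattering (DVCS). The amplitude
for a longitudinal photon, which is of twist three, was known only at
tree level \cite{tree}, and the quark box coupling photons to gluons
was known only for massless quarks. Each gap has since been narrowed.
Noritzsch calculated the massive box at twist two \cite{nor03}. Kivel
and Mankiewicz obtained the one-loop twist-three amplitude for
non-singlet quark distributions in the Wandzura-Wilczek approximation
\cite{kiv03}. Schoenleber and Szafron established collinear
factorization of the longitudinal amplitude to all orders in
$\alpha_s$, and evaluated its coefficients at tree level \cite{sch24};
see \cite{guo26} for the present status. Kinematic power corrections
have been taken to twist six, again at tree level \cite{bra25}. To my
knowledge the genuine twist-three gluon contribution has been
calculated only for forward scattering and massless quarks
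\cite{bkm00,bel00}. For heavy quarks the twist-two part of $g_2$ is
known \cite{blu03}.

Here I calculate the complete twist-three term of the box, off the
forward direction and with its full mass dependence. The first part
derives it from a multipole expansion of the colour dipole. The second
specializes to DVCS, for heavy quarks and for light ones, where it
gives the gluon channel at next-to-leading order. The third part
contains independent checks. Each part closes with a brief summary.

%==============================================================
\section{A dipole at twist three}

\subsection{Variables and distributions}

The process $\gamma^*(q)+p\to\gamma^*(q')+p'$ is described by
\begin{equation}
T^{\mu'\mu}=i\int d^4y\; e^{iq'y}\,
\langle p'|\,T\,J^{\mu'}(y)J^\mu(0)\,|p\rangle .
\end{equation}
I consider the graphs in which both photons couple to one closed loop
of a quark with charge $e_q$ and mass $m$. For a heavy flavour they are
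the entire contribution of lowest order. The loop is evaluated in an
arbitrary gluon field, whose matrix element is taken afterwards. No
field equation is imposed, so that graphs where a gluon ends on a light
quark of the target are included.

I write $v^\pm=(v^0\pm v^3)/\sqrt2$ and use $h,i,j,l$ for transverse
indices, summed when repeated. The target moves in the plus direction,
and the frame has $q_\perp=q'_\perp=0$ \cite{bmp12}. With $P=(p+p')/2$,
$2\xi P^+=p^+-p'^+$, $Q_1^2=-q^2$ and $Q_2^2=-q'^2$, define
\begin{equation}
\kappa=q^-,\qquad \nu=2\kappa P^+,\qquad s=\nu(x+\xi)-Q_1^2 .
\end{equation}
Then $Q_1^2-Q_2^2=2\xi\nu$, and $s$ is the squared energy of the
incoming photon and a gluon of momentum fraction $x+\xi$.

Let $\lambda$ be the ratio of hadronic scales to the hard scale, at
fixed $\xi$. Fields and covariant derivatives
$\Pi^\mu=i\partial^\mu-gA^\mu$ acting on them scale as
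\begin{equation}
F^{+i},\ \Pi^i\sim\lambda,\qquad
F^{+-},\ F^{12},\ \Pi^-\sim\lambda^2,\qquad F^{-i}\sim\lambda^3 .
\end{equation}
Twist two is of order $\lambda^2$ and twist three of order $\lambda^3$.
Operators of order $\lambda^3$ have an odd number of transverse
indices. They contribute only to $T^{j-}$, $T^{-j}$ and the components
related to these by current conservation. The amplitude for an incoming
longitudinal photon is
\begin{equation}
{\cal A}^j=(Q_1/\kappa)\,T^{j-}.
\end{equation}

For two fields on the light ray $y^-=\tau$, joined by an adjoint Wilson
line $W$ and summed over colour, write
\begin{equation}
\langle X,Y\rangle(x)=\int\frac{d\tau}{2\pi}\,e^{ixP^+\tau}\,
\langle p'|X(-\tau/2)\,W\,Y(\tau/2)|p\rangle .
\end{equation}
The distributions I need are
\begin{equation}
G^{li}=\frac{\langle F^{+l},F^{+i}\rangle}{P^+},\qquad
E^j=\langle F^{+j},F^{+-}\rangle,\qquad
B^j=\langle F^{+l},F^{jl}\rangle .
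\end{equation}
$G^{li}$ comprises the unpolarized, helicity and transversity gluon
distributions of twist two. $E^j$ and $B^j$ are the two-gluon
distributions of twist three, parameterized for the nucleon in
\cite{lor13}. A bar denotes $x\to-x$, as in $\bar E^j(x)=E^j(-x)$.

I also need the response of the twist-two operator to a tilt of its
light ray by a small transverse vector $\phi$. The tilt replaces $v^+$
by $v^+-\phi^hv^h$ and $v^i$ by $v^i-\phi^iv^-$. Define
\begin{equation}
N^{lih}=\frac{\partial}{\partial\phi^h}\langle F^{+l},F^{+i}\rangle_\phi
=P^h\,(x\partial_x+\xi\partial_\xi-1)\,G^{li}
+P^+\frac{\partial G^{li}}{\partial\phi^h}\bigg|_{x,\xi}
\label{N}
\end{equation}
at $\phi=0$, where the first derivative is taken at fixed $xP^+$ in the
Fourier exponent. The last term acts on the tensors or spinor bilinears
in the usual parameterization of $G^{li}$. Thus $N$ is fixed by the
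twist-two distributions. For a spinless target one has for instance
$N^{llj}=P^j(x\partial_x+\xi\partial_\xi-1)H^g$.

For any tensor $X^{lih}$ let
\begin{equation}
X^j_\pm=X^{llj}\pm(X^{jii}-X^{ljl}),\qquad
X^j_T=X^{jii}+X^{ljl}-X^{llj}.
\end{equation}
Omitting the free index $j$, I finally introduce
\begin{align}
K_+&=N_++2(E+B),\qquad K_-=N_-+2(\bar E+\bar B),\nonumber\\
K_T&=N_T+2(E-B)+2(\bar E-\bar B).
\label{K}
\end{align}

\subsection{The amplitude}

The main result is that, up to relative corrections of order $\alpha_s$
and $\lambda^2$,
\begin{equation}
{\cal A}^j=e_q^2\,\frac{\alpha_sT_F}{2\pi}\,Q_1\nu\int_{-1}^1\!dx
\int_{4m^2}^\infty\!
\frac{dw\;R^j(w,x)}{(w-s-i0)(w+Q_1^2)^2(w+Q_2^2)^2}
\label{main}
\end{equation}
with $T_F=1/2$ and
\begin{align}
R={}&w^2\alpha_2\,(K_++K_-+K_T)-w(w+Q_2^2)\,\alpha_1\,(K_++K_T)
\nonumber\\
&+8w\,\big[w\rho_-+Q_2^2(\ell-2\beta)\big](E+\bar E)\nonumber\\
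&+4(w+Q_1^2)\big[w\rho_++Q_2^2\,\ell\big]B
+8w(w+Q_2^2)\,\rho_-\bar B .
\label{R}
\end{align}
Here $\eta=m^2/w$, $\beta=\sqrt{1-4\eta}$,
$\ell=\ln[(1+\beta)/(1-\beta)]$, and
\begin{gather}
\rho_\pm=\beta\pm2\eta\ell,\qquad
\alpha_1=2(1+2\eta)\ell-6\beta,\nonumber\\
\alpha_2=(2+8\eta-4\eta^2)\ell-(7+2\eta)\beta .
\label{spec}
\end{gather}

The integral over $w$ is elementary. The functions
\begin{equation}
f_1(w)=\beta\ln\frac{\beta+1}{\beta-1},\qquad
f_2(w)=\frac12\ln^2\frac{\beta+1}{\beta-1}
\end{equation}
are analytic off the cut $w\ge4m^2$. Just above it their imaginary
parts are $-\pi\beta$ and $-\pi\ell$. Now $R$ is linear in $\beta$ and
$\ell$, with coefficients that are quadratic polynomials in $w$.
Replace $\beta\to-f_1$ and $\ell\to-f_2$ in $R$. By Cauchy's theorem
the integral is the fourth divided difference of the resulting function
at the points $s+i0,-Q_1^2,-Q_1^2,-Q_2^2,-Q_2^2$.

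Timelike photons away from threshold are reached by
$Q_2^2\to Q_2^2-i0$. Crossing gives $T^{-j}$ from $T^{j-}$ by replacing
$R(w,x)$ with $R(w,-x)$ and exchanging $Q_1$ and $Q_2$ in it, at fixed
$s$. Equation (\ref{main}) thus covers DVCS, timelike and double DVCS,
and the heavy-flavour part of $g_2$. The next three subsections derive
it.

\subsection{Multipoles}

Take $y^-$ as time. The two independent components of the quark field
obey \cite{kog70}
\begin{equation}
\Pi^+\chi=(m+i\sigma^l\Pi^l)\,\frac{1}{2\Pi^-}\,
(m-i\sigma^l\Pi^l)\,\chi .
\label{dirac}
\end{equation}
The loop contains at least two gluon fields, so the commutator
$[\Pi^-,\Pi^i]\sim\lambda^3$ can be dropped. The quark Hamiltonian is
then $(\Pi_\perp^2+m^2+g\sigma^3F^{12})/(2\Pi^-)+gA^+$.

The photon creates a pair with minus momenta $z\kappa$ and
$(1-z)\kappa$ and transverse momenta $\pm k$. Put
\begin{gather}
a=z(1-z),\qquad \zeta=1-2z,\qquad \Qb_n^2=m^2+aQ_n^2,\nonumber\\
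D_n=k^2+\Qb_n^2\quad(n=1,2),\qquad D=k^2+m^2-as-i0 .
\end{gather}
Adding a photon field to (\ref{dirac}) gives the vertices
$u^\mu/(2\kappa a)$, with
\begin{equation}
u^-=2\kappa a,\qquad
u^j=\zeta k^j+i\epsilon^{ij}k^i\sigma^3-im\sigma^j .
\end{equation}
The initial and final wave functions $\psi^\mu=u^\mu/D_1$ and
$\psi'^\mu=u^\mu/D_2$ are those of the dipole picture, written as spin
matrices. The normalization is such that the free loop is
$e_q^2N_c\int dz\,d^2k\,\tr(u^{\mu'\dagger}u^\mu)/(16\pi^3aD_1)$.

In the gluon field the pair is a colour matrix depending on two
positions at equal time. I transport both colour indices along straight
lines to the midpoint and expand in the separation $r$, whose
components are $r^l=i\partial/\partial k^l$ and
$r^+=-(i/\kappa)\,\partial/\partial z$. This is the multipole expansion
familiar from quarkonium \cite{mult}. It has three effects.

First, the potentials $gA^+$ at the two ends combine into a covariant
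time derivative at the midpoint and the term
$g(r^lF^{+l}-r^+F^{+-})$. The term of order $r^2$ multiplies the total
colour charge and annihilates a singlet. Second, on a singlet the
kinetic momenta of quark and antiquark become
$\pm k^i-\frac12gF^{il}r^l$. With the spin term of (\ref{dirac}), these
two effects give the transition between singlet and octet. Multiplied
by $2\kappa$, it reads
\begin{equation}
V=2i\kappa g\,F^{+l}\frac{\partial}{\partial k^l}
+2ig\,F^{+-}\frac{\partial}{\partial z}
+\frac ga\,F^{12}\,(\zeta L+\sigma^3)+O(\lambda^3),
\label{V}
\end{equation}
where $L=\epsilon^{il}r^ik^l$. I have used $1/z-1/(1-z)=\zeta/a$, and
the fact that only pairs with opposite spins overlap with $\psi^-$.
Third, an octet carries a total transverse momentum $\Pi^l$. Its
constituents have momenta $\Pi^l/2\pm k^l$, so that its kinetic energy
times $2\kappa$ is $(k^2+m^2+\zeta k^l\Pi^l)/a+O(\lambda^2)$.

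Nothing else contributes. The loop begins and ends with a singlet, and
each transition costs at least one power of $\lambda$. Through order
$\lambda^3$ there are hence exactly two transitions, with one power to
spare. This excludes the terms omitted in $V$ and all octet terms of
order $\lambda^2$. Direct singlet-to-singlet terms start at
$\lambda^4$. The photon vertices are not corrected, because $F^{il}r^l$
vanishes at $r_\perp=0$. One octet term of order $\lambda$ remains,
namely the anticommutator with $r^lF^{+l}$. It leads to three fields
coupled by $d^{abc}$, which is forbidden by charge conjugation.

Light-front perturbation theory can miss terms concentrated at $z=0$ or
$1$, but none occur in $T^{j-}$. To see this, square the Dirac operator
and take the gauge $A^-=0$. No vertex then contains the plus component
of the loop momentum. Since $g^{j-}=0$ there is no two-photon contact
vertex, and so the loop contains propagators whose minus momenta differ
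by $\kappa$. For every $z$ at least one of them falls off with the plus
momentum, which rules out a $\delta$ function in $z$. Surface terms
from $\partial/\partial z$ vanish because $\psi^-\propto a$.

Now comes the essential point. While the octet propagates, $k$ and $z$
are conserved. The perturbation $\zeta k^l\Pi^l$ is therefore inserted
with the \emph{same weight} at all times between the two transitions.
It produces the uniform average $\Pi^h_{\rm av}$ of $\Pi^h(\tau')$
along the Wilson line, and the only new correlator is
\begin{equation}
M^{lih}=\langle F^{+l},\Pi_{\rm av}^hF^{+i}\rangle/P^+ .
\label{M}
\end{equation}
Second-order perturbation theory in $V$ thus gives
\begin{equation}
T^{\mu'\mu}=\frac{e_q^2T_FP^+}{16\pi^3}\int dx\,dz\,d^2k\;
\tr\Big\langle(V\psi'^{\mu'})^\dagger,\;
\Big[\frac aD-\frac{a\zeta\,k^h\Pi_{\rm av}^h}{D^2}\Big]
V\psi^\mu\Big\rangle ,
\label{pt}
\end{equation}
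where the brackets refer to the gluon fields in the two factors $V$ and
the trace is over spin.

The recoil term in (\ref{pt}) corresponds to the $z$-dependent phase
needed for the longitudinal amplitude in the small-$x$ dipole formula
\cite{hat17}. Background fields of finite extent were applied to
Compton scattering at leading twist in \cite{bou23}, and to dijets with
twist-three gluon correlators in \cite{alt26}.

\subsection{Integrals}

The mass term of $u^j$ drops out of the trace with $\psi^-$. For the
rest one needs $L\psi^-=0$, $\zeta^2=1-4a$, and
\begin{align}
\frac{\partial\psi^-}{\partial k^i}&=-\frac{4\kappa a\,k^i}{D_1^2},&
\frac{\partial\psi^-}{\partial z}&=
\frac{2\kappa\zeta\,(k^2+m^2)}{D_1^2},\nonumber\\
(\zeta L+\sigma^3)\,u^j&=-4ia\,\epsilon^{ji}k^i,&
\frac12\tr\frac{\partial\psi'^j}{\partial z}&=
-\frac{k^j(2D_2+\zeta^2Q_2^2)}{D_2^2}.
\end{align}
The angular average of $\partial(k^i/D_2)/\partial k^l$ is
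$\delta^{il}\,\Qb_2^2/D_2^2$. Collecting the terms of order $\lambda^3$
in (\ref{pt}) gives
\begin{equation}
T^{j-}=e_q^2\,\frac{\alpha_sT_F}{2\pi}\,\kappa\nu
\int dx\int_0^1dz\int_0^\infty dk^2\,\frac{I^j}{DD_1^2D_2^2},
\end{equation}
\begin{align}
I^j={}&\frac{\nu a^2\zeta^2}{D}
\Big[2k^2D_2\,M^{jii}-k^4\,(M^{jii}+M^{ljl}+M^{llj})\Big]\nonumber\\
&+4a\zeta^2(k^2+m^2)\,\Qb_2^2\,E^j
+4a^2k^2(2D_2+\zeta^2Q_2^2)\,\bar E^j\nonumber\\
&+2a\,\Qb_2^2D_1\,B^j+8a^2k^2D_2\,\bar B^j .
\label{I}
\end{align}
The first line is the recoil term. $E$ and $B$ arise when the field of
order $\lambda^2$ acts on the initial wave function, and $\bar E$ and
$\bar B$ when it acts on the final one.

I now trade $k^2$ for the squared pair mass $w=(k^2+m^2)/a$. Then
$k^2=w(a-\eta)$, $D=a(w-s)$, $D_n=a(w+Q_n^2)$, and the $z$ integral
becomes $\int_0^\beta d\zeta$. For $s<4m^2$ all integrals converge
absolutely, and other values of $s$ follow by analytic continuation.
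For $n=0,1,2,3$ the integrals $\int_0^\beta d\zeta\,a^{-n}$ are
\begin{equation}
\beta,\qquad 2\ell,\qquad \frac{2\beta}{\eta}+4\ell,\qquad
\frac{\beta}{\eta^2}+\frac{6\beta}{\eta}+12\ell .
\end{equation}
They turn the last two lines of (\ref{I}) into the last two lines of
(\ref{R}). In particular the coefficients of $E$ and $\bar E$ become
equal. They also give
\begin{equation}
\int_0^\beta d\zeta\,\frac{\zeta^2(a-\eta)}{a^2}=\alpha_1,\qquad
\int_0^\beta d\zeta\,\frac{\zeta^2(a-\eta)^2}{a^3}=\alpha_2 .
\end{equation}
In the recoil term I use $\nu/(w-s)^2=\partial_x(w-s)^{-1}$ and
integrate by parts in $x$. We have $2M^{jii}=M^j_++M^j_T$, and the sum
of the three contractions is $M^j_++M^j_-+M^j_T$. The result is
therefore the first line of (\ref{R}), with $\partial_xM$ in place of
$K$.

\subsection{Turning the light ray}

It remains to show that $\partial_xM=K$. The tilt in (\ref{N}) moves
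the point $\tau'$ of the light ray by $\tau'\phi$. In the gauge $A^+=0$
it changes the twist-two operator by transverse derivatives of the two
fields and by the integral of $g\,\phi^hA^h$ along the line. The total
derivative has no matrix element, since $p_\perp=p'_\perp$. The rest is
$i\tau\phi^h\Pi^h_{\rm av}$, with the same uniform average as in
(\ref{M}). Under the Fourier transform $i\tau$ becomes
$\partial_x/P^+$.

The tilt also changes $F^{+i}$ by $-\phi^hF^{hi}-\phi^iF^{+-}$. Hence
\begin{equation}
\partial_xM^{lih}=N^{lih}+\langle F^{+l},F^{hi}\rangle
+\langle F^{hl},F^{+i}\rangle+\delta^{hi}E^l+\delta^{hl}\bar E^i .
\label{lir}
\end{equation}
The three contractions are
\begin{align}
\partial_xM^{llj}&=N^{llj}+E^j+\bar E^j+B^j+\bar B^j,\nonumber\\
\partial_xM^{jii}&=N^{jii}+2E^j+\bar E^j-\bar B^j,\\
\partial_xM^{ljl}&=N^{ljl}+E^j+2\bar E^j-B^j .\nonumber
\end{align}
They give $\partial_xM_{\pm,T}=K_{\pm,T}$ and complete the derivation
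of (\ref{main}). Equation (\ref{lir}) is a Lorentz invariance relation
of the type known for gluons from \cite{lir}. It uses no equation of
motion.

To summarize this part, the box involves three-gluon operators at twist
three, but only in the combination generated by turning a straight
Wilson line. As a result the amplitude is a single convolution with
two-gluon distributions, and no approximation has been made to achieve
this.

%==============================================================
\section{Deeply virtual Compton scattering}

\subsection{Heavy quarks}

For $Q_2=0$ and $Q_1=Q$, Eq.~(\ref{main}) becomes
\begin{align}
{\cal A}=e_q^2\,\frac{\alpha_sT_F}{4\pi}\,\frac{Q^3}{\xi}\int_{-1}^1dx\,
\Big[&C_1(K_++K_T)+C_2K_-\nonumber\\
&+8C_3(E+\bar E+\bar B)+4C_4B\Big].
\label{dvcs}
\end{align}
The coefficients are
\begin{align}
C_n&=\frac{h_n(s)-h_n(-Q^2)-(s+Q^2)\,h_n'(-Q^2)}{(s+Q^2)^2}
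\qquad(n=1,2,3),\nonumber\\
C_4&=\frac{h_4(s)-h_4(-Q^2)}{s+Q^2},
\end{align}
where $s=Q^2(x-\xi)/(2\xi)+i0$ and, again with $\eta=m^2/w$,
\begin{align}
h_1(w)&=(1+2\eta)f_1-4\eta(1-\eta)f_2-2\eta,\nonumber\\
h_2(w)&=(7+2\eta)f_1-(2+8\eta-4\eta^2)f_2-2\eta,\nonumber\\
h_3(w)&=2\eta f_2-f_1,\qquad
h_4(w)=(1-f_1-2\eta f_2)/w .
\label{h}
\end{align}
Indeed, the imaginary parts of these functions are $\pi$ times
$\alpha_2-\alpha_1$, $\alpha_2$, $\rho_-$ and $\rho_+/w$. The
expansions $f_1=2-w/(6m^2)+\dots$ and $f_2=-w/(2m^2)+\dots$ show that
they are regular at $w=0$. Cauchy's theorem then identifies the $C_n$
with the integrals in (\ref{main}).

\subsection{Light quarks}

For light quarks I rely on the factorization theorem of \cite{sch24}.
It states that the longitudinal DVCS amplitude at order $1/Q$ is a
convolution of hard coefficients with two- and three-parton collinear
distributions, without soft or photon-collinear contributions. The
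gluonic coefficients at order $\alpha_s$ are then given by the massless
loop with its collinear pole subtracted.

Set $m=0$ and work in $2-2\epsilon$ transverse dimensions. The spin
traces contain at most two commutators $[\sigma^i,\sigma^l]$ and do not
depend on $\epsilon$. The angular averages modify (\ref{I}) as follows:
\begin{itemize}
\item the explicit factors $k^2$ multiplying $M^{jii}$, $\bar E$ and
$\bar B$ are divided by $1-\epsilon$;
\item the factor $k^4$ is divided by $(1-\epsilon)(1-\epsilon/2)$;
\item $\Qb_2^2$ becomes $a\,[Q_2^2-\epsilon w/(1-\epsilon)]$.
\end{itemize}
With $\overline{\rm MS}$ conventions the measure acquires a factor
$[\mu^2/(aw)]^\epsilon$. The only singular $z$ integral is
\begin{equation}
\Big(\frac{\mu^2}{w}\Big)^\epsilon\int_0^1\frac{dz}{a^{1+\epsilon}}
=-\frac2\epsilon+2\ln\frac{w}{\mu^2}+O(\epsilon)\equiv2\ell_\epsilon .
\end{equation}
Using $\epsilon\ell_\epsilon\to-1$ one finds
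$\alpha_1\to2\ell_\epsilon-6$ and $\alpha_2\to2\ell_\epsilon-7$, and in
the same way all other terms reproduce (\ref{R}) at $\eta=0$,
$\beta=1$, $\ell=\ell_\epsilon$.

For $Q_2=0$ the coefficient of $B$ must not be expanded before
integrating over $w$. In place of $h_4(s)$ it gives
\begin{equation}
\frac1{1-\epsilon}\int_0^\infty\frac{dw\,(\mu^2/w)^\epsilon}{w(w-s)}
=\frac1s\Big[\frac1\epsilon+1-\ln\frac{-s}{\mu^2}\Big]+O(\epsilon),
\end{equation}
whose finite part is the small-$m$ limit of $h_4(s)$ with $m$ replaced
by $\mu$.

I define the scheme by subtracting the poles minimally in the operator
basis $M,E,B$, and use the four-dimensional relation (\ref{lir}) only
afterwards. We have just seen that \emph{the massless coefficients are
then the small-mass limits of the massive ones, with $m\to\mu$}. With
$\omega=(\xi-x)/(2\xi)-i0$ and $\bar\omega=1-\omega$, each light
flavour contributes
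\begin{align}
{\cal A}={}&e_q^2\,\frac{\alpha_sT_F}{4\pi\xi Q}\int_{-1}^1dx\,\bigg\{
\frac{\ln\omega+\bar\omega}{\bar\omega^2}
\Big[K_++K_T-8(E+\bar E+\bar B)\Big]\nonumber\\
&+\bigg[\frac{\ln\omega+\bar\omega}{\bar\omega^2}
\Big(7-2\ln\frac{Q^2}{\mu^2}\Big)
-\frac{\ln^2\omega}{\bar\omega^2}\bigg]K_-\nonumber\\
&+\frac4\omega\Big(\ln\frac{Q^2}{\mu^2}-1
+\frac{\ln\omega}{\bar\omega}\Big)B\bigg\}.
\label{light}
\end{align}
The transversity term $N_T$ has no logarithm of $\mu$, as it must be
since it does not mix with quarks.

\subsection{End points}

For $m>0$ the $C_n$ are analytic at $x=\pm\xi$ and continuous at the
threshold $s=4m^2$. The integral (\ref{dvcs}) therefore exists for any
integrable distributions. For $m=0$ the coefficients are regular at
$x=-\xi$, and at $x=\xi$ only the one multiplying $B$ is more than
logarithmically singular. Hence (\ref{light}) converges if the
distributions are bounded and $B$ is H\"older continuous at $x=\xi$.

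This can be verified for the Wandzura-Wilczek part. If quark-gluon and
three-gluon terms are dropped, the field equation
$\Pi^+F^{+-}=\Pi^iF^{+i}$ and the Bianchi identity
$\Pi^+F^{jl}=\Pi^jF^{+l}-\Pi^lF^{+j}$ give
\begin{equation}
(x+\xi)(E+B)=M_+,\qquad (x+\xi)(E-B)=M_T .
\label{eom}
\end{equation}
Since $M_T$ is odd in $x$, the relations $\partial_xM=K$ decouple and
are solved by
\begin{equation}
M_+=(x+\xi)^2\!\int_{x_0}^x\!\frac{dx'\,N_+(x')}{(x'+\xi)^2},\qquad
M_T=(x^2-\xi^2)^2\!\int_{x_1}^x\!\frac{dx'\,N_T(x')}{(x'^2-\xi^2)^2}.
\label{ww}
\end{equation}
Here $x_0=\mbox{sign}(x+\xi)$, while $x_1=\mbox{sign}\,x$ for $|x|>\xi$
and $x_1=0$ otherwise. For bounded $N$ the resulting $E$ and $B$ are
bounded, and they are Lipschitz continuous at $x=\xi$. For the
remaining parts of $E$ and $B$ the required regularity is an assumption
about the target, in line with the absence of end-point divergences
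found in \cite{sch24}.

Equation (\ref{dvcs}) is thus the full charm or bottom contribution to
the longitudinal amplitude at lowest order, and (\ref{light}) is the
closed-loop contribution of light quarks. Together with (\ref{eom}) and
(\ref{ww}) both can be evaluated from any model of the twist-two gluon
distributions. Beyond that approximation they require two further
functions of $x$.

%==============================================================
\section{Three checks}

\subsection{Large mass}

For $m\to\infty$ one has $8C_3\to2/(45m^4)$ and $4C_4\to1/(9m^4)$. The
terms with $K=\partial_xM$ integrate to zero at this order, so that
\begin{equation}
T^{j-}\to\frac{e_q^2\,\alpha_sT_F\,\kappa^2}{45\pi m^4}\,
\langle p'|\,4F^{+j}F^{+-}+7F^{+l}F^{jl}\,|p\rangle .
\end{equation}
The same expression, including sign and normalization, follows from the
Euler-Heisenberg Lagrangian \cite{eul36}
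\begin{equation}
{\cal L}=\frac1{1440\pi^2m^4}\tr\Big[({\cal F}_{\mu\nu}{\cal F}^{\mu\nu})^2
+\frac74({\cal F}_{\mu\nu}\widetilde{\cal F}^{\mu\nu})^2\Big],
\end{equation}
where ${\cal F}$ is the sum of the photon and gluon field strengths
times their couplings.

\subsection{A tilted wave}

Let $G=G^{ll}$. At twist two, (\ref{pt}) gives
\begin{equation}
T^{\mu'\mu}=e_q^2\,\frac{\alpha_sT_F}{4\pi}\,\nu^2
\int dx\,dz\,dk^2\,\frac{a\,t^{\mu'\mu}}{DD_1^2D_2^2}
\label{tw2}
\end{equation}
with $t^{--}=16\kappa^2a^2k^2G$ and
\begin{align}
t^{ji}={}&\delta^{ji}G\,
\big[(1+\zeta^2)(\Qb_1^2\Qb_2^2+k^4)+4m^2k^2\big]\nonumber\\
&+(1+\zeta^2)(\Qb_1^2\Qb_2^2-k^4)(G^{ji}-G^{ij})\nonumber\\
&-4a\,\Qb_1^2\Qb_2^2\,(G^{ji}+G^{ij}-\delta^{ji}G).
\end{align}
For $Q_2=0$ the discontinuities of the first two lines are proportional
to $(1+4\eta-8\eta^2)\ell+(Q^2/s-1-4\eta)\beta$ and
$(3+Q^2/s)\beta-\ell$ at $w=s$. Both agree with \cite{nor03}.

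Now take an abelian plane wave in which each gluon has a transverse
momentum equal to $\theta^j$ times its plus momentum. Two null
rotations bring it back to the axis and remove the transverse momenta
of the photons. With current conservation they require, to first order
in $\theta$,
\begin{equation}
T^{j-}=\theta^i\,T^{ji}+\theta^j\,\frac{Q_1^2+Q_2^2}{2\kappa^2}\,T^{--}.
\label{tilt}
\end{equation}
On the left one must insert
$M^{lih}=(x+\xi)P^+\theta^hG^{li}$, $E^j=P^+\theta^iG^{ji}$ and
$B^j=P^+(\theta^jG-\theta^lG^{lj})$ in (\ref{I}). The outgoing photon
now has transverse momentum $\delta=2\xi P^+\theta$, which adds
$\frac12\zeta\,\delta^h\partial\psi'^j/\partial k^h
+\delta^j\psi'^-/\kappa$ to $\psi'^j$ in (\ref{pt}).

After the term with $1/D^2$ is integrated by parts in $k^2$, the
difference of the two sides of (\ref{tilt}) has the form (\ref{tw2})
with
\begin{equation}
t=Y\,(\theta^jG+\theta^lG^{lj})+Y'\,\theta^iG^{ji},
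\end{equation}
where $Y=4k^2(ak^2-\zeta^2m^2)$ and
$Y'=4\Qb_2^2(\zeta^2m^2-2ak^2)-4ak^4$. At fixed $w$ the measure is
proportional to $d\zeta/a^3$, and
\begin{align}
\frac{Y}{a^3}&=4w^2\,\frac{d}{d\zeta}
\Big[\zeta\Big(1-\frac\eta a\Big)^2\Big],\nonumber\\
\frac{Y'}{a^3}&=-4w\,\frac{d}{d\zeta}
\Big[\zeta\Big(1-\frac\eta a\Big)
\Big(w+\frac{w\eta}{a}+2Q_2^2\Big)\Big].
\end{align}
Both integrate to zero, because $a=\eta$ at $\zeta=\beta$. Thus
(\ref{tilt}) holds for all masses and virtualities. This fixes the
coefficient of $F^{+-}$ a second time, without use of the operator
$\partial/\partial z$ in (\ref{V}).

\subsection{The forward limit}

The last check tests the three-gluon terms. Take $\xi=0$, $m\to0$, a
transversely polarized nucleon, and only the genuine twist-three part,
so that $N=0$. The spin-dependent parts of $S_\pm=E\pm B$ are odd in
$x$. With $y=Q^2/(w+Q^2)$, Eq.~(\ref{R}) becomes
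\begin{equation}
\frac{R}{(w+Q^2)^2}=\big[(6y-4)S_+-2yS_-\big]\ln\frac w{\mu^2}
+(1-y)(10S_++2S_-).
\label{fwd}
\end{equation}
The $n$th moment of the structure function is obtained by integrating
this with $y^{n-1}$ and taking the moment $\int dx\,x^{n-2}S_\pm$.

As in \cite{bkm00} I drop the quark source in the field equation. In
position space, with the two fields at $\pm u$, the relations
(\ref{eom}) then acquire a three-gluon term. It is the difference
between $\Pi^h$ at $-u$ and $\Pi^h_{\rm av}$, and has the weight
$(u-v)/(2u)$ for a field at $v$. In the notation of \cite{bkm00}, let
$o_1=O(v,u,-u)$, $o_2=O(u,v,-u)$, $o_3=O(u,-u,v)$ and
\begin{equation}
Z_1=\int_{-u}^udv\,\big[u\,o_2+v\,(o_1-o_3)\big],\qquad
Z_2=u\int_{-u}^udv\,(o_1+o_2+o_3).
\end{equation}
Solving these relations together with $\partial_xM=K$ for the terms of
order $u^{n-2}$ gives $S_+=cZ_1/n$ and $S_-=-cZ_2/(n-2)$, with a common
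constant $c$. The moment of (\ref{fwd}) is then $2c/(n+1)$ times
\begin{equation}
\frac{Z_1+Z_2}{n}+\Big[\frac{(n-2)Z_1}{n^2}+\frac{Z_2}{n-2}\Big]
\Big(\ln\frac{Q^2}{\mu^2}-\psi(n)-\gamma_E-1\Big).
\end{equation}
The first term and the square bracket are, with one common factor, the
moments of the finite and the singular kernel in Eqs.~(3.13) and (3.15)
of \cite{bkm00}. The last factor is the one in their final result. I
have not compared the overall normalization, which the first check
already tests.

In conclusion, the result agrees with the low-energy Lagrangian, with
Lorentz invariance, and with the structure of the massless forward
calculation including its finite three-gluon term. The quark box is now
known through twist three for any mass. For heavy flavours this
completes the $1/Q$ amplitude at its lowest order. For light flavours
it supplies the gluon channel at next-to-leading order. The one-loop
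corrections to the open quark line beyond the Wandzura-Wilczek result
of \cite{kiv03} are not calculated here, and are still needed for a
full analysis at that order.

%==============================================================
\end{document}
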